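\documentclass[12pt,reqno]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amssymb,enumitem,url}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Z}{\mathbf Z}
\newcommand{\Q}{\mathbf Q}
\newcommand{\PP}{\mathbf P}
\newcommand{\OO}{\mathcal O}
\newcommand{\BW}{\mathcal D}
\newcommand{\z}{\zeta}
\newcommand{\s}{\sigma}
\newcommand{\ve}{\varepsilon}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fX}{\mathfrak X}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Cl}{Cl}

\begin{document}

\title{Bloch groups, units, and the distribution relation}
\author{Claude}
\date{Autonomous unpublished manuscript}

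\begin{abstract}
Calegari, Garoufalidis and Zagier used the cyclic quantum dilogarithm to embed
the Bloch group of a number field $F$, taken modulo $n$, into the units of
$F(\z_n)$ modulo $n$th powers, for $n$ prime to an integer depending on $F$.
We give a short proof of their theorem. The distribution relation suggests a
way to divide a Bloch element by $n$, and the cyclic quantum dilogarithm turns
out to be the boundary of the proposed quotient. The proof needs no
$q$-hypergeometric identity, no reduction to finite fields and no density
theorem. We also show by an example that, for the excluded values of $n$, a
bounded exponent may be needed to obtain $S$-units with $S$ independent of $n$.
\end{abstract}

\maketitle
{\footnotesize\tableofcontents}

\section{Introduction}

The aim of this paper is a short proof of the main theorem of Calegari,
Garoufalidis and Zagier \cite[Theorem~1.2]{CGZ}. That theorem detects elements
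of the Bloch group of a number field by explicit units in cyclotomic
extensions, and it is the arithmetic input to their proof of Nahm's conjecture.

\subsection{The Bloch group and the cyclic quantum dilogarithm}

Let $K$ be a field of characteristic zero and $Z(K)$ the free $\Z[1/2]$-module
on $\PP^1(K)$. Let $A(K)$ be the kernel of
\[
d:Z(K)\longrightarrow \textstyle\bigwedge^2K^\times\otimes\Z[1/2],\qquad
[X]\mapsto X\wedge(1-X),\qquad [0],[1],[\infty]\mapsto0,
\]
and let $C(K)\subset A(K)$ be spanned by the five-term relations
\[
\xi_{X,Y}=[X]-[Y]+\Bigl[\frac YX\Bigr]
-\Bigl[\frac{1-X^{-1}}{1-Y^{-1}}\Bigr]+\Bigl[\frac{1-X}{1-Y}\Bigr],
\qquad (X,Y)\ne(0,0),(1,1),(\infty,\infty).
\]
Then $B(K)=A(K)/C(K)$ is the Bloch group of \cite{CGZ} with $2$ inverted. Only
its quotients by odd integers will matter, so inverting $2$ loses nothing. It
is also Suslin's Bloch group with $2$ inverted. Indeed, in that group
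$[X]+[1/X]=0$, while $[X]+[1-X]$ is independent of $X$ and killed by $3$
\cite[\S1]{Suslin}, so the relations $\xi_{X,Y}$ with degenerate arguments
amount exactly to
\begin{equation}\label{eq.deg}
[1]=0,\qquad [0]=-[\infty]=[X]+[1-X].
\end{equation}

Fix an odd integer $n\ge1$ and a primitive $n$th root of unity $\z$. We write
$M/n$ for the quotient of an abelian group $M$ by its $n$th multiples or
powers. Put $K_n=K(\z)$, and let $H=H_K$ be generated over $K_n$ by the $n$th
roots of all elements of $K$. The cyclic quantum dilogarithm is the polynomial
\[
D_\z(x)=\prod_{k=1}^{n-1}(1-\z^kx)^k .
\]
It defines a homomorphism $P_\z:Z(K)\to H^\times/n$ by
\[
P_\z([X])=D_\z(x)/D_\z(1)\quad(x^n=X),\qquad P_\z([\infty])=D_\z(1),
\]
where $x=1$ if $X=1$. For other $X$ the choice of $x$ is immaterial, by
\eqref{eq.shift} below.

\subsection{The main theorem}

Let $F$ be a number field with discriminant $\Delta_F$ and signature
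$(r_1,r_2)$. Put $G=\Gal(F_n/F)$ and let $\chi$ be the cyclotomic character.
A superscript $\chi^{-1}$ denotes the subgroup on which $G$ acts through
$\chi^{-1}$. Let $\OO_n$ and $\OO_{S,n}$ be the rings of integers and of
$S$-integers of $F_n$. Note that the hypothesis below forces $n$ to be odd.

\begin{theorem}\label{thm.main}
Assume that $\mu_n\cap F=\{1\}$. For $\xi\in A(F)$, the class $P_\z(\xi)$ has
a unique preimage $R_\z(\xi)$ in $(F_n^\times/n)^{\chi^{-1}}$, and this defines
a homomorphism
\[
R_\z:B(F)/n\longrightarrow(F_n^\times/n)^{\chi^{-1}}
\]
with the following properties.
\begin{enumerate}[label=\textup{(\alph*)}]
\item Let $S$ be the set of primes dividing $\Delta_F$ and let
$e=\gcd(n,|K_2(\OO_F)|)$. Then $R_\z^{\,e}$ takes values in
$(\OO_{S,n}^\times/n)^{\chi^{-1}}$.
\item If $n$ is prime to $2\Delta_F$, then $R_\z$ is injective.
\item If $n$ is prime to $M_F=2\Delta_F|K_2(\OO_F)|$, then the image of $R_\z$
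lies in $(\OO_n^\times/n)^{\chi^{-1}}$. If moreover $n$ is prime, the image is
all of this group.
\end{enumerate}
\end{theorem}

\begin{remark}\label{rem.S}
Since $e=1$ when $n$ is prime to $M_F$, the map $R_\z^{\,e}$ has every property
listed in \cite[Theorem~1.2]{CGZ}, with $S$ depending only on $F$. For any $n$,
the map $R_\z$ itself has finite image, so it takes values in the $S'$-units
for some finite set $S'$ depending on $F$ and $n$. The set constructed in
\cite[\S3.3]{CGZ} also depends on $n$. If the theorem of \cite{CGZ} is read as
saying that one finite set serves for $R_\z$ itself and for all $n$, then that
clause is false: it fails for $F=\Q(\sqrt{-107})$ and $n=3^m$
(Proposition~\ref{prop.example}). In the other direction, our $M_F$ improves
slightly on \cite[Remark~1.4]{CGZ}, which excludes multiples of $9$.
\end{remark}

The main new step is the identity
\begin{equation}\label{eq.key}
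d\Bigl(\sum_{k=0}^{n-1}[\z^kx]\Bigr)=x\wedge(1-x^n)+\z\wedge D_\z(x)
\qquad(x^n\ne0,1),
\end{equation}
which is immediate from bilinearity. By the distribution relation for the
dilogarithm, the sum on the left plays the role of $\frac1n[x^n]$. When we add
up the identities for the terms of a Bloch element $\xi$, the first terms on
the right can be made to cancel, and $\z\wedge P_\z(\xi)$ remains. So if
$R_\z(\xi)=1$, then $\xi$ is divisible by $n$ in $B(H)$ up to torsion, and
Galois descent gives the same conclusion in $B(F)$.

\subsection{Relation to earlier work}

In \cite{CGZ}, the five-term relation for $P_\z$ is deduced from a cyclic
hypergeometric identity in \cite{KMS}. A recent proof of that identity, with its
history, is in \cite{McP}, and Gangl and Kontsevich \cite{GK} approach $P_\z$
through central simple algebras. Injectivity is proved in \cite{CGZ} by
comparing $R_\z$ with a Chern class $c_\z$ modulo primes. This uses the Bloch
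groups and $K$-groups of finite fields, Gabber rigidity, an explicit torsion
element of $B(\Q(\z+\z^{-1}))$, and two applications of the Chebotarev theorem.
Hutchinson's formula $R_\z=c_\z^2$ \cite{Hut} builds on that comparison.

We use none of these tools. The five-term relation follows by looking at the
divisor of a rational function in one variable. Injectivity follows from
\eqref{eq.key}. Ramification is controlled by passing to a field in which the
given Bloch element is divisible by $n$. We do rely on the general theorems
about $K_2$ and $K_3$ that \cite{CGZ} also quotes, with Borel's theorem taken
in its dilogarithmic form. They are stated in \S\ref{sub.inputs}, and none of
them involves $D_\z$.

The following ingredients come from \cite{CGZ} and are reproved here: the
elementary identities for $D_\z$, the cochain $h$ in Lemma~\ref{lem.descent},
the use of Keune's theorem to pass to units, and the dimension count for prime
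$n$. Dividing by means of the distribution relation is the method by which
Dupont and Sah \cite{DS} proved divisibility over algebraically closed fields.

\subsection{Plan of the paper}

Section~\ref{sec.construction} constructs $R_\z$ by Kummer theory.
Section~\ref{sec.kernel} determines its kernel when $n$ is a prime power.
Section~\ref{sec.units} treats units and completes the proof of
Theorem~\ref{thm.main}. Section~\ref{sec.example}, on which that proof does not
depend, gives the example announced in Remark~\ref{rem.S}.

\section{Construction of the map \texorpdfstring{$R_\z$}{R}}
\label{sec.construction}

\subsection{Descent to the cyclotomic field}

Let $K$ be any field of characteristic zero. If $x^n+y^n=1$ and $y\ne0$, a shift
of the index gives $D_\z(\z x)/D_\z(x)=(1-x)^n/y^n$. Hence
\begin{equation}\label{eq.shift}
\frac{D_\z(\z^ax)}{D_\z(x)}=\biggl(\,\prod_{k=0}^{a-1}\frac{1-\z^kx}{y}\biggr)^n,
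\end{equation}
and the product in parentheses depends only on $a$ modulo $n$. Pairing $k$ with
$n-k$ gives
\begin{equation}\label{eq.D1}
D_\z(1)^2=n^n\prod_{k=1}^{n-1}(-\z^k)^k=\pm\, n^n\,\z^{(n-1)n(2n-1)/6}.
\end{equation}
Finally, the substitution $k\mapsto\chi(\s)^{-1}k$ shows that
\begin{equation}\label{eq.galois}
\s P_\z(\xi)=P_\z(\xi)^{\chi(\s)^{-1}}\qquad(\s\in\Gal(H/K)),
\end{equation}
and also that the class of $D_\z(1)$ lies in $(K_n^\times/n)^{\chi^{-1}}$.

\begin{lemma}\label{lem.descent}
Let $\xi=\sum m_i[X_i]\in A(K)$ with $m_i\in\Z$ and $X_i\ne0,1,\infty$. Let $E$
be generated over $K_n$ by elements $x_i,y_i$ with $x_i^n=X_i$ and
$y_i^n=1-X_i$. Then $\prod D_\z(x_i)^{m_i}=fu^n$ for some $f\in K_n^\times$ and
$u\in E^\times$.
\end{lemma}

\begin{proof}
For $\s\in\Gal(E/K_n)$ write $\s x_i=\z^{a_i(\s)}x_i$ and
$\s y_i=\z^{b_i(\s)}y_i$. Put
\[
\beta(\s,\tau)=\sum_i m_i\,b_i(\s)\,a_i(\tau)\in\Z/n,\qquad
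h(\s)=\prod_i\biggl(\,\prod_{k=0}^{a_i(\s)-1}\frac{1-\z^kx_i}{y_i}\biggr)^{m_i}.
\]
Extensions of $\s$ and $\tau$ to $H$ define two Kummer characters
$K^\times\to\Z/n$. Evaluating their exterior product on $d\xi=0$ shows that the
bilinear form $\beta$ is symmetric. Splitting the inner product for $\s\tau$ at
$k=a_i(\s)$ gives
\[
h(\s\tau)=\z^{\beta(\s,\tau)}\,h(\s)\,\s(h(\tau)).
\]
Therefore $\s\mapsto\z^{-\beta(\s,\s)/2}h(\s)$ is a cocycle. By Hilbert's
Theorem~90 it equals $\s u/u$ for some $u\in E^\times$. By \eqref{eq.shift},
$u^{-n}\prod D_\z(x_i)^{m_i}$ is fixed by every $\s$.
\end{proof}

\subsection{The five-term relation by specialization}

\begin{proposition}\label{prop.five}
The map $P_\z$ is trivial on $C(K)$.
\end{proposition}

\begin{proof}
Let $\xi(T)=\sum m_i[X_i(T)]\in A(K(T))$, where $m_i\in\Z$ and each $X_i$ is a
constant or a M\"obius transformation over $K$. We claim that
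$P_\z(\xi(\alpha))$ is independent of $\alpha\in\PP^1(K)$. Applied to
$\xi_{X,T}$ and to $\xi_{T,2}$, this proves the proposition, since it gives
\[
P_\z(\xi_{X,Y})=P_\z(\xi_{X,2})=P_\z(\xi_{2,2})=P_\z([1])=1 .
\]

To prove the claim, discard the terms in which $X_i$ is identically $0$, $1$ or
$\infty$. Apply Lemma~\ref{lem.descent} over $K(T)$ to get
$\prod D_\z(x_i)^{m_i}=fu^n$ with $f\in K_n(T)^\times$. If
$\alpha\in\overline K\smallsetminus K$, then no $X_i(\alpha)$ is $0$, $1$ or
$\infty$. Thus $E$ embeds in $\overline K((T-\alpha))$ with each $D_\z(x_i)$ an
invertible power series, and so $n$ divides the order of $f$ at $\alpha$. Up to
an $n$th power, $f$ is therefore a constant times a product of factors
$T-\alpha$ with $\alpha\in K$. These factors are $n$th powers in $H_{K(T)}$.
Hence $P_\z(\xi(T))$ is represented by a constant $b\in K_n^\times$.

Now let $\alpha\in\PP^1(K)$, with local parameter $t=T-\alpha$ or $1/T$. Embed
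$H_{K(T)}$ in $H_K((t^{1/n}))$ over $K_n(T)$. Taking the first nonzero
coefficient defines a homomorphism $\lambda:H_{K(T)}^\times\to H_K^\times$
which fixes $b$. It suffices to check that $\lambda$ sends $P_\z([X_i(T)])$ to
$P_\z([X_i(\alpha)])$.

If $X_i(\alpha)\ne\infty$, choose the root $x_i$ so that $x_i(\alpha)=1$ in
case $X_i(\alpha)=1$. Then $D_\z(x_i(\alpha))$ is nonzero, so it equals
$\lambda(D_\z(x_i))$. If $X_i(\alpha)=\infty$, then
$\lambda(D_\z(x_i))=\lambda(x_i)^{n(n-1)/2}\prod(-\z^k)^k$. By \eqref{eq.D1}
this is $D_\z(1)^2$ modulo $n$th powers, as required.
\end{proof}

\subsection{The eigenspace and compatibilities}

From now on $F$ is a number field with $\mu_n\cap F=\{1\}$.

\begin{proposition}\label{prop.R}
The homomorphism $R_\z$ of Theorem~\ref{thm.main} is well defined. It commutes
with extension to number fields $F'\supset F$ with $\mu_n\cap F'=\{1\}$. For
$q\mid n$ it satisfies
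\begin{equation}\label{eq.level}
R_\z(\xi)\equiv R_{\z^{n/q}}(\xi)\pmod{F_n^{\times q}}.
\end{equation}
\end{proposition}

\begin{proof}
By the hypothesis on $F$, the numbers $\chi(\s)^{-1}-1$ generate the unit ideal
of $\Z/n$. Choose integers $r_\s$ with $\sum r_\s(\chi(\s)^{-1}-1)=1$ in
$\Z/n$, and put $\theta=\sum r_\s(\s-1)\in\Z[G]$. Then $\theta$ kills every
trivial $G$-module and is the identity on every $\chi^{-1}$-eigenspace.

For $q\mid n$, the kernel $N_q$ of $F_n^\times/q\to H^\times/q$ is
$\Hom(\Gal(H/F_n),\mu_q)$. The group $G$ acts through $\chi$ on both
$\Gal(H/F_n)\subset\Hom(F^\times,\mu_n)$ and $\mu_q$, hence trivially on $N_q$.
So $\theta$ kills $N_q$, and
\begin{equation}\label{eq.unique}
(F_n^\times/q)^{\chi^{-1}}\longrightarrow H^\times/q\quad\text{is injective.}
\end{equation}

Let $\xi\in A(F)$. By Lemma~\ref{lem.descent}, and since $D_\z(1)\in F_n$ and
$n$ is odd, $P_\z(\xi)$ has a preimage $f\in F_n^\times/n$. By
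\eqref{eq.galois}, $\theta f$ is also a preimage, and
$(\s-\chi(\s)^{-1})f\in N_n$ for all $\s\in G$. Applying $\theta$ to the last
relation shows that $\theta f$ lies in the $\chi^{-1}$-eigenspace. Thus
$R_\z(\xi)=\theta f$ exists. By \eqref{eq.unique} it is unique, additive in
$\xi$, and compatible with field extension. It is trivial on $C(F)$ by
Proposition~\ref{prop.five}.

Finally, grouping the factors of $D_\z(x)$ according to $k$ modulo $q$ gives
$D_\z(x)\equiv D_{\z^{n/q}}(x^{n/q})$ modulo $q$th powers. With
\eqref{eq.unique}, this proves \eqref{eq.level}.
\end{proof}

\section{The distribution relation and the kernel of
\texorpdfstring{$R_\z$}{R}}\label{sec.kernel}

From here until \S\ref{sub.proof}, $n>1$ is a power of an odd prime $p$, and
$\mu_p\not\subset F$. Put $F_\infty=F(\mu_{p^\infty})$. The character $\chi$
identifies $\Gamma=\Gal(F_\infty/F)$ with an open subgroup of $\Z_p^\times$. Fix
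a topological generator $\tau$ of $\Gamma$ and let $g=\chi(\tau)$. Then
$g^2\ne1$ and $g\not\equiv1\pmod p$.

\subsection{Results from algebraic \texorpdfstring{$K$}{K}-theory}
\label{sub.inputs}

We use the following theorems, valid for every number field $L$.

\begin{enumerate}[label=(K\arabic*)]
\item\label{K1} (Quillen, Borel, Bloch, Suslin; see
\cite{Borel,Bloch,Suslin,Zagier}.) The $\Z[1/2]$-module $B(L)$ is finitely
generated of rank $r_2(L)$. An element is torsion if the Bloch--Wigner
dilogarithm $\BW$ vanishes on its image under every complex embedding of $L$.
\item\label{K2} (Suslin \cite[Theorem~5.2]{Suslin}.) There is a natural
surjection $K_3(L)\otimes\Z_p\to B(L)\otimes\Z_p$ whose kernel has order
$|\mu_{p^\infty}\cap L|$.
\item\label{K3} (Soul\'e, Levine, Merkurjev--Suslin \cite{Soule,Levine,MS}; see
\cite{Weibel}.) The Chern class is a natural isomorphism
\[
K_3(L)\otimes\Z_p\simeq H^1_{\text{\'et}}(\OO_L[1/p],\Z_p(2))=H^1(L,\Z_p(2)).
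\]
\item\label{K4} (Keune \cite[Theorem~6.6]{Keune}, extending \cite{Tate}.) If
$q$ is a power of $p$ and $L'=L(\mu_q)$, then the group of coinvariants
$(\mu_q\otimes\Cl(\OO_{L'}[1/p]))_{\Gal(L'/L)}$ embeds in $K_2(\OO_L)/q$.
\end{enumerate}

Put $W=\Q_p/\Z_p(2)$. The cohomology sequence for multiplication by $p^j$ embeds
$H^1(L,\Z_p(2))/p^j$ in $H^1(L,\Z/p^j(2))$. Thus \ref{K2} and \ref{K3} give
injections, natural in $L$,
\begin{align}
c:B(L)/n&\hookrightarrow H^1(L,\Z/n(2))&&\text{if }\mu_p\not\subset L,
\label{eq.c}\\
B(L)\otimes\Q_p/\Z_p&\hookrightarrow H^1(L,W)&&\text{for all }L.
\label{eq.cW}
\end{align}
For the second, note that tensoring with $\Q_p/\Z_p$ kills the finite kernel in
\ref{K2}. The values of $c$ are unramified outside $p$. Also, the $p$-primary
torsion of $B(F)$ is that of $H^1(F,\Z_p(2))$, namely $H^0(F,W)$.

\subsection{Division by \texorpdfstring{$n$}{n}}

\begin{lemma}\label{lem.res}
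The restriction map $H^1(F,W)\to H^1(H,W)$ is injective.
\end{lemma}

\begin{proof}
The kernel of restriction to $F_\infty$ is $H^1(\Gamma,W)=W/(g^2-1)W=0$. A class
that dies over $H$ restricts over $F_\infty$ to a $\Gamma$-equivariant
homomorphism $\Gal(HF_\infty/F_\infty)\to W$. Here $\tau$ acts by $g$ on the
source and by $g^2$ on the target. Since $g^2-g\in\Z_p^\times$, the homomorphism
is zero.
\end{proof}

\begin{proposition}\label{prop.kernel}
If $\xi\in B(F)$ and $R_\z(\xi)=1$, then $\xi\in nB(F)+B(F)_{\mathrm{tors}}$.
\end{proposition}

\begin{proof}
Using \eqref{eq.deg} and multiplying by a power of $2$, we may assume that
$\xi=\sum m_i[X_i]$ with $m_i\in\Z$ and $X_i\ne0,1,\infty$. The group
$F^\times$ is the product of a free abelian group and a finite group of order
prime to $n$. So there is a \emph{homomorphism} $\rho:F^\times\to H^\times$ with
$\rho(X)^n=X$ for all $X$. Put
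\[
x_i=\rho(X_i),\qquad \eta=\sum_i m_i\sum_{k=0}^{n-1}[\z^kx_i]\in Z(H).
\]
Since $1-X_i=\rho(1-X_i)^n$, identity \eqref{eq.key} gives
\[
d\eta=n\,(\rho\wedge\rho)(d\xi)+\z\wedge\prod_iD_\z(x_i)^{m_i}.
\]
The first term vanishes because $d\xi=0$. By the hypothesis and \eqref{eq.D1},
the product in the second term lies in $\mu_nH^{\times n}$, so this term
vanishes too. Hence $\eta\in A(E)$ for some number field $E$ with
$F\subset E\subset H$.

The distribution relation $\BW(x^n)=n\sum_k\BW(\z^kx)$ and \ref{K1} show that
$\xi-n\eta$ is torsion in $B(E)$. Therefore $\xi\otimes\frac1n$ vanishes in
$B(E)\otimes\Q_p/\Z_p$. By \eqref{eq.cW} and Lemma~\ref{lem.res}, it vanishes in
$B(F)\otimes\Q_p/\Z_p$, which is the assertion.
\end{proof}

\begin{corollary}\label{cor.inj}
If $p\nmid\Delta_F$, then $R_\z$ is injective on $B(F)/n$. Moreover, $B(F)/p$
has dimension $r_2$ for $p>3$ and $r_2+1$ for $p=3$.
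\end{corollary}

\begin{proof}
Here $\Gamma=\Z_p^\times$. So the $p$-primary torsion $H^0(F,W)$ of $B(F)$ is
trivial for $p>3$ and has order $3$ for $p=3$. This gives the dimensions, and
injectivity for $p>3$. Let $p=3$. We have $3[0]=0$ and
$R_\z([0])=D_\z(1)^{-1}$. By \eqref{eq.D1}, this is the class of a primitive
cube root of unity, which is nontrivial because $\mu_{3n}\not\subset F_n$. Thus
$[0]$ generates the $3$-primary torsion, and $R_\z$ is injective on it.
\end{proof}

\section{Chern classes and units}\label{sec.units}

\subsection{Ramification}

For $\xi\in B(F)$, write the restriction of $c(\xi)$ to $F_n$ as
$c_\z(\xi)\otimes\z$ under the Kummer isomorphism
$H^1(F_n,\Z/n(2))=(F_n^\times/n)\otimes\mu_n$.

\begin{proposition}\label{prop.power}
The class $R_\z(\xi)$ is a power of $c_\z(\xi)$. In particular, the extension
$F_n(R_\z(\xi)^{1/n})/F_n$ is unramified outside $p$.
\end{proposition}

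\begin{proof}
The field $L=F_n(c_\z(\xi)^{1/n})$ is cut out by the restriction of $c(\xi)$ to
$F_n$. So it is Galois over $F$ and unramified outside $p$, and $c(\xi)$ dies
over $L$. Choose $\s\in\Gal(L/F)$ acting nontrivially on $\mu_p$. After
replacing $\s$ by a suitable $\s^{p^j}$, we may also assume that its order is
prime to $p$. Let $F'$ be its fixed field. Then $\mu_p\not\subset F'$, and
$c(\xi)$ dies over $F'$ because $[L:F']$ is prime to $p$. By \eqref{eq.c},
$\xi\in nB(F')$. Hence $R_\z(\xi)$ becomes an $n$th power in $F'_n\subset L$,
and Kummer theory gives the result.
\end{proof}

\subsection{The ideal class}

Let $\Cl_n$ be the $p$-part of the class group of $\OO_n[1/p]$.

\begin{proposition}\label{prop.units}
Let $e=\gcd(n,|K_2(\OO_F)|)$. Then $R_\z(\xi)^e$ is represented by a unit of
$\OO_n[1/p]$, and by a unit of $\OO_n$ if $p\nmid\Delta_F$.
\end{proposition}

\begin{proof}
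By Proposition~\ref{prop.power}, a representative of $R_\z(\xi)$ generates the
$n$th power of a fractional ideal $\fa$ of $\OO_n[1/p]$. The class of $\fa$ is
killed by $n$. It is also killed by $g\tau-1$, because $R_\z(\xi)$ lies in the
$\chi^{-1}$-eigenspace. The kernel of $g\tau-1$ on the finite group $\Cl_n$ has
the same order as its cokernel, which is
\[
(\Z_p(1)\otimes\Cl_n)_\Gamma=(\mu_q\otimes\Cl_n)_G,
\qquad\text{where }\mu_q=\mu_{p^\infty}\cap F_n.
\]
By \ref{K4}, this order divides $|K_2(\OO_F)|$. So $\fa^e$ is principal, and
$R_\z(\xi)^e$ is represented by a unit $\ve$ of $\OO_n[1/p]$.

If $p\nmid\Delta_F$, there is $\s\in G$ with $\chi(\s)=-1$. It fixes every prime
above $p$, since these primes are totally ramified in $F_n/F$. Then
$(\ve/\s\ve)^{(n+1)/2}$ is a unit of $\OO_n$ in the same class as $\ve$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm.main}}\label{sub.proof}

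We now allow any $n$ with $\mu_n\cap F=\{1\}$. The map $R_\z$ exists by
Proposition~\ref{prop.R}. Let $q=p^m$ run over the prime powers exactly dividing
$n$, and write $R_q=R_{\z^{n/q}}$. By \eqref{eq.level} and the Chinese remainder
theorem, $R_\z(\xi)$ is a product of powers of the $R_q(\xi)$. So
Proposition~\ref{prop.units} gives (a) and the first assertion of (c).

For (b), suppose that $R_\z(\xi)=1$. By \eqref{eq.level}, the field
$F_q(R_q(\xi)^{1/q})$ lies in $F_n$. By Proposition~\ref{prop.power}, it is
unramified over $F_q$ outside $p$. The primes dividing $n/q$ are unramified in
$F_q/\Q$, so their inertia groups generate $\Gal(F_n/F_q)$. Hence
$R_q(\xi)=1$. By Corollary~\ref{cor.inj}, $\xi\in qB(F)$ for each $q$, and so
$\xi\in nB(F)$.

Finally, let $n=p$ be a prime not dividing $M_F$, so that $G=(\Z/p)^\times$.
Dirichlet's theorem gives
\[
(\OO_p^\times\otimes\Q)\oplus\Q\;\simeq\;
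\Q[G/\{\pm1\}]^{r_1}\oplus\Q[G]^{r_2}.
\]
Since $|G|$ is prime to $p$ and $\chi^{-1}$ is odd, the units modulo torsion
contribute $r_2$ to the dimension of $(\OO_p^\times/p)^{\chi^{-1}}$. The roots
of unity contribute $1$ if $\chi=\chi^{-1}$, that is, if $p=3$, and $0$
otherwise. By Corollary~\ref{cor.inj}, $R_\z$ is an injection between spaces of
the same dimension, hence a bijection. \qed

\begin{remark}\label{rem.gamma}
For a given $F$ and a prime power $n$ prime to $2\Delta_F$, we also recover the
relation $R_\z=c_\z^\gamma$ with $\gamma\in(\Z/n)^\times$ of
\cite[Theorem~1.6]{CGZ}. Indeed, $R_\z$ is injective, so by
Proposition~\ref{prop.power} $c_\z$ is injective, and $c_\z^{-1}\circ R_\z$ is
an automorphism of $B(F)/n$ preserving every cyclic subgroup. Applying this to
the elements of a basis and to their sum shows that it is a scalar.
\end{remark}

\section{The dependence of \texorpdfstring{$S$}{S} on
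\texorpdfstring{$n$}{n}}\label{sec.example}

In this section we show that the exponent in Theorem~\ref{thm.main}(a) cannot
be removed by enlarging $S$. The argument is a standard descent in the
cyclotomic tower, of the kind used by Greenberg \cite{Greenberg} to study
$K_2$. We need two known facts about $k=\Q(\sqrt{321})$. Its class number is
$3$. Its Iwasawa invariants $\lambda_3$ \cite{KS,IS} and $\mu_3$ \cite{FW}
vanish, so the $3$-parts of the class numbers in its cyclotomic
$\Z_3$-extension are bounded.

\begin{proposition}\label{prop.example}
Let $F=\Q(\sqrt{-107})$. There is no finite set $S$ of primes such that $R_\z$
takes values in $\OO_{S,n}^\times/n$ for all powers $n$ of $3$.
\end{proposition}

\begin{proof}
Let $p=3$, let $n$ run over $3,9,27,\dots$, and choose roots of unity with
$\z_{3n}^3=\z_n$. We may take $g=2$. Put $\vartheta=2\tau-1$ and
$\fX=\varprojlim\Cl_n$, the limit being taken under norms.

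We first show that $\vartheta$ has a nonzero kernel on $\fX$. The real subfields
of the fields $F_n=k(\mu_n)$ are the layers of the cyclotomic $\Z_3$-extension
of $k$. So the part $\fX^+$ fixed by complex conjugation is finite. The prime
$3$ is totally ramified in each layer over $\Q$, so $\fX^+$ surjects onto
$\Cl(\OO_k[1/3])=\Z/3$. On this quotient $\tau$ acts as $-1$ and $\vartheta$ as
$0$. Thus $\vartheta$ is not surjective on $\fX^+$, and hence not injective.

Next let $V_n$ be the finite group $H^1_{\text{\'et}}(\OO_F[1/3],\Z/n(2))$. For
$z\in V_n$, write its restriction to $F_n$ as $\ve\otimes\z_n$, write
$\ve\,\OO_n[1/3]=\fa^n$, and put $\partial_nz=[\fa]$. This defines a
homomorphism $\partial_n:V_n\to\ker(\vartheta\mid\Cl_n)$ with two properties.

\emph{It is surjective.} Suppose that $\vartheta\fa=(b)$, and let $z$ be the
corestriction to $F$ of $b\otimes\z_n$. Its restriction is $\ve\otimes\z_n$,
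where $\ve$ is the image of $b$ under $\sum_{0\le j<\varphi(n)}(2\tau)^j$. So
$(\ve)=\fa^{2^{\varphi(n)}-1}=\fa^{nu}$ with $3\nmid u$. Hence $z\in V_n$ and
$\partial_nz=u[\fa]$.

\emph{It is compatible with norms.} Suppose that $z\in V_{3n}$ gives $\ve'$ and
that its image in $V_n$ gives $\ve$. The values of $\chi^{-1}$ on
$\Gal(F_{3n}/F_n)$ add up to $3$ modulo $3n$. So the projection formula gives
$N\ve'\equiv\ve^3$ modulo $F_n^{\times3n}$, and the norm of $\partial_{3n}z$ is
$\partial_nz$.

Passing to the limit and using \ref{K2} and \ref{K3}, we obtain a surjection
$B(F)\otimes\Z_3\to\ker(\vartheta\mid\fX)$. Choose $\xi\in B(F)$ with nonzero
image $(a_n)$. If a set $S$ as in the statement existed, then by
Remark~\ref{rem.gamma} each $c_{\z_n}(\xi)$ would be represented by an
$S$-unit. Each $a_n$ would then be represented by an ideal supported above $S$.
Fix $n$. For a prime not dividing $3$, the residue degree in $F_{n'}/F_n$ is a
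power of $3$ that tends to infinity with $n'$. So $a_n=Na_{n'}$ would be
divisible by every power of $3$ in $\Cl_n$, hence zero. This holds for every
$n$, which contradicts the choice of $\xi$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Bloch} S.~Bloch, \emph{Higher regulators, algebraic $K$-theory, and
zeta functions of elliptic curves}, CRM Monograph Series 11, Amer. Math. Soc.,
2000.

\bibitem{Borel} A.~Borel, \emph{Cohomologie de $\mathrm{SL}_n$ et valeurs de
fonctions z\^eta aux points entiers}, Ann. Scuola Norm. Sup. Pisa (4) 4 (1977),
613--636.

\bibitem{CGZ} F.~Calegari, S.~Garoufalidis and D.~Zagier, \emph{Bloch groups,
algebraic $K$-theory, units, and Nahm's conjecture}, Ann. Sci. \'Ec. Norm.
Sup\'er. (4) 56 (2023), 383--426.

\bibitem{DS} J.~L.~Dupont and C.-H.~Sah, \emph{Scissors congruences II}, J. Pure
Appl. Algebra 25 (1982), 159--195.

\bibitem{FW} B.~Ferrero and L.~C.~Washington, \emph{The Iwasawa invariant
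$\mu_p$ vanishes for abelian number fields}, Ann. of Math. 109 (1979), 377--395.

\bibitem{GK} H.~Gangl and M.~Kontsevich, \emph{A finite regulator map for the
Bloch group}, \url{https://maths.dur.ac.uk/users/herbert.gangl/azumaya_fin.pdf}.

\bibitem{Greenberg} R.~Greenberg, \emph{A note on $K_2$ and the theory of
$\Z_p$-extensions}, Amer. J. Math. 100 (1978), 1235--1245.

\bibitem{Hut} K.~Hutchinson, \emph{The Chern class for $K_3$ and the cyclic
quantum dilogarithm}, arXiv:2104.14413.

\bibitem{IS} H.~Ichimura and H.~Sumida, \emph{On the Iwasawa invariants of
certain real abelian fields II}, Internat. J. Math. 7 (1996), 721--744.

\bibitem{KMS} R.~M.~Kashaev, V.~V.~Mangazeev and Yu.~G.~Stroganov,
\emph{Star-square and tetrahedron equations in the Baxter--Bazhanov model},
Internat. J. Modern Phys. A 8 (1993), 1399--1409.

\bibitem{Keune} F.~Keune, \emph{On the structure of the $K_2$ of the ring of
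integers in a number field}, $K$-Theory 2 (1989), 625--645.

\bibitem{KS} J.~S.~Kraft and R.~Schoof, \emph{Computing Iwasawa modules of real
quadratic number fields}, Compositio Math. 97 (1995), 135--155.

\bibitem{Levine} M.~Levine, \emph{The indecomposable $K_3$ of fields}, Ann. Sci.
\'Ec. Norm. Sup\'er. (4) 22 (1989), 255--344.

\bibitem{McP} C.~McPhail-Snyder, \emph{A lift of Baxter's cyclic summation
identity with applications to quantum topology}, arXiv:2611.16987.

\bibitem{MS} A.~S.~Merkurjev and A.~A.~Suslin, \emph{The group $K_3$ for a
field}, Math. USSR-Izv. 36 (1991), 541--565.

\bibitem{Soule} C.~Soul\'e, \emph{$K$-th\'eorie des anneaux d'entiers de corps
de nombres et cohomologie \'etale}, Invent. Math. 55 (1979), 251--295.

\bibitem{Suslin} A.~A.~Suslin, \emph{$K_3$ of a field, and the Bloch group},
Trudy Mat. Inst. Steklov. 183 (1990), 180--199.

\bibitem{Tate} J.~Tate, \emph{Relations between $K_2$ and Galois cohomology},
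Invent. Math. 36 (1976), 257--274.

\bibitem{Weibel} C.~Weibel, \emph{Algebraic $K$-theory of rings of integers in
local and global fields}, in Handbook of $K$-theory, Springer, 2005, 139--190.

\bibitem{Zagier} D.~Zagier, \emph{The dilogarithm function}, in Frontiers in
Number Theory, Physics, and Geometry II, Springer, 2007, 3--65.

\end{thebibliography}
\end{document}
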